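# A complexity dichotomy for perfect rectangular tilings with two colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given the dimensions of a rectangle and the multiplicities of the six square tiles with two-colored sides, can the rectangle be tiled with exactly these tiles? We prove that this problem, whose input is eight binary integers, is NP-hard. Aichholzer et al. divided it into 39 classes and solved 30 in polynomial time. We show that two of the other nine are polynomial and seven are NP-hard, two of them under randomized reductions.

## 1. Introduction

A tile is a unit square whose sides are colored 0 or 1. Up to rotation there are six types, according to the sides colored 1: I (none), II (one), III (two opposite), IV (two adjacent), V (three) and VI (four).

An instance consists of binary integers $w,h,n_1,\dots,n_6$ with $\sum n_i=wh$. We ask whether a board with $w$ columns and $h$ rows can be tiled with exactly $n_i$ tiles of type $i$, so that touching sides match. Rotations are allowed and the boundary is unconstrained.

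The *class* of an instance is the set of types with $n_i>0$. *Duality* exchanges the colors, so it swaps I with VI and II with V. There are 39 classes up to duality.

**Previous results.** The best results known to us are due to Aichholzer, Ganian, Keldenich, Löffler, Meijer, de Vlas, Weinberger and Wenk [1].

- Thirty classes are decidable in polynomial time.
- The classes ⟨I,II,VI⟩, ⟨I,II,IV,VI⟩ and ⟨I,II,V,VI⟩ have pseudo-polynomial algorithms.
- Six classes are open. Two are conjectured polynomial and four pseudo-polynomial.

They prove NP-hardness only for non-rectangular boards. They also leave open the complexity of their *Problem 1*: write a given integer as $\sum a_ib_i$, minimizing $\sum_{i\le4}(a_i+b_i)+\sum_{i\ge5}(2a_i+b_i)$.

**Theorem 1.**

**(a)** The classes ⟨I,II,VI⟩, ⟨I,II,III,VI⟩, ⟨I,II,III,IV,VI⟩, ⟨I,II,III,V,VI⟩ and ⟨I,II,III,IV,V,VI⟩ are NP-hard under deterministic many-one reductions.

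**(b)** The classes ⟨I,II,IV,VI⟩ and ⟨I,II,V,VI⟩, and Problem 1, are NP-hard under randomized many-one reductions that never err on yes-instances.

**(c)** The classes ⟨I,II,IV,V,VI⟩ and ⟨I,III,IV,VI⟩ are decidable in polynomial time.

Part (c) proves both polynomial-time conjectures of [1]. Together with the thirty classes solved there, the theorem gives a complete dichotomy.

**Corollary.** Assume NP ≠ ZPP. A class has no polynomial-time algorithm if and only if it contains I, VI and at least one of II and V, and it is not ⟨I,II,IV,V,VI⟩.

We do not prove the four conjectured pseudo-polynomial upper bounds, nor membership in NP. Part (a) shows that those four bounds cannot be made polynomial unless P = NP.

**Credit.** Lemma 2 is the construction of Manders and Adleman [2], with parameters chosen to leave a gap. Their theorem is known to imply hardness for lattice points in a difference of planar convex sets [3, Example 22]. Our task is to realize such sets by tilings. From [1] we borrow fillings in reading order, framed rectangles and rectangular holes, and the use of the four-square theorem.

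## 2. Notation

A tiling is a 0/1-coloring of the unit edges of the board. The *row letter* of a cell is the common color of its left and right sides, or $*$ if they differ. Its *column letter* is defined likewise from its top and bottom sides. The unordered pair of letters determines the type:

| I | II | III | IV | V | VI |
|---|---|---|---|---|---|
| $0,0$ | $0,*$ | $0,1$ | $*,*$ | $1,*$ | $1,1$ |

The words of the rows and columns can be chosen independently. The only condition on a word is that two successive letters from $\{0,1\}$ differ exactly when an odd number of $*$'s lies between them.

We call a $*$ a *switch*. The total number of switches is
$$M=n_2+2n_4+n_5.$$
A row with a switch is *active*. Any other row is a *0-row* or a *1-row*. We use the same terms for columns.

The *count* of a horizontal grid line is its number of edges colored 1. A constant row can be inserted at any such line. If the count is $v$, a 1-row adds $v$ VI's and $w-v$ III's, and a 0-row adds $v$ III's and $w-v$ I's. Columns can be inserted in the same way.

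## 3. Hardness

We reduce from Partition: given positive integers $c_1,\dots,c_m$ with $m\ge2$, are there signs with $\sum\pm c_i=0$? Throughout this section, "yes" and "no" refer to this instance.

### 3.1 Two arithmetic lemmas

**Lemma 2.** In polynomial time one can compute integers $a,b,c$ with $0\le a<2b$, $b\le c^2$ and $c\ge100$, such that:

- if yes, then $x^2\equiv a\pmod{2b}$ for some integer $|x|\le c$;
- if no, then $x^2\not\equiv a\pmod b$ for all integers $|x|\le100c$.

*Proof.* Let $Q$ be the least power of two exceeding $\sum c_i$. Let $\Pi_i$ be the least power of the $i$-th odd prime $\pi_i$ that is at least $1000mQ$, and put $\Pi=\prod\Pi_i$.

Choose $t_i\in[1,2Q]$ with $\pi_i\nmid t_i$ such that $\theta_i=t_i\Pi/\Pi_i$ is congruent to $c_i$ modulo $Q$. Put
$$\Theta=\sum\theta_i,\qquad c=\lfloor\Pi/500\rfloor,\qquad b=\Pi Q^2/2.$$
Then $\Theta\le c$ and $b\le c^2$. Choose $a\in[0,2b)$ with $a\equiv\Theta^2\pmod\Pi$ and $a\equiv0\pmod{Q^2}$.

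For signs $\epsilon_i$, the number $x_\epsilon=\sum\epsilon_i\theta_i$ is congruent to $\epsilon_i\Theta$ modulo $\Pi_i$ and to $\sum\epsilon_ic_i$ modulo $Q$. This proves the first claim.

Conversely, let $x^2\equiv a\pmod b$ and $|x|\le100c$. As $\pi_i\nmid\Theta$, we have $x\equiv\pm\Theta\pmod{\Pi_i}$ for each $i$. So $x\equiv x_\epsilon\pmod\Pi$ for some $\epsilon$, and $x=x_\epsilon$ because $101c<\Pi$. Since $Q^2/2$ divides $x^2$, we have $Q\mid x$. Hence $\sum\epsilon_ic_i=0$. ∎

We next approximate the parabola $x^2=by+a$ by a hyperbola of nearly prescribed slope. Let $(E,F)$ be either $(100c^2,\,200c^2-1)$ or $(10c+1,\,10c)$. Let $F'$ be 2 or 1 respectively, so that $EF'-F=1$.

Put $T=c^{4C}$, where $C$ is a large absolute constant. In Sections 3.1–3.3, $O(\cdot)$ hides factors polynomial in $c$ and independent of $C$, and $o(Y)$ means $O(YT^{-1/4})$. Thus $o(Y)$ is smaller than $Y/c^j$ for any fixed $j$ we need. Define
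$$J=ET+1,\quad K=FT+F',\quad\lambda=J/K=E/F-1/(FK),\quad P=bJK,$$
$$p_0=PK,\quad q_0=PJ,\quad n=p_0q_0-aJK,\quad L=2cK,\quad\eta=T^{3/2}.$$
These numbers have polynomial length. Also $EK-FJ=1$ and $p_0\ge T^3$.

**Lemma 3.**

- If yes, there are integers $p,q$ with $|p-p_0|\le L$, $\;pq-n=O(T)$ and $q-q_0=-\lambda(p-p_0)+o(1)$.
- If no, all integers $p,q$ with $|p-p_0|\le10L$ satisfy $|pq-n|>JK/2$.

*Proof.* Use the unimodular substitution $s=p-p_0=Kx-Fy$, $\;q-q_0=Ey-Jx$. Then $q-q_0=y/K-\lambda s$, and
$$pq-n=JK(by+a-x^2)+(KE+FJ)xy-EFy^2.\tag{1}$$
If yes, take $x$ from Lemma 2 and $y=(x^2-a)/b$.

Conversely, suppose $|s|\le10L$ and $|pq-n|\le JK/2$. From
$$pq-n=aJK+y(P+s/K)-\lambda s^2$$
we get $y=O(1)$. So $|x|=|s+Fy|/K\le21c$. The last two terms of (1) are then $O(T)$, which forces $by+a=x^2$. By Lemma 2 the answer is yes. ∎

### 3.2 The three hard classes with five or six types

Fix $(n_4,n_5)\in\{(1,0),(0,1),(1,1)\}$. Take $E=100c^2$ and $\varepsilon=1/E$. Then $\lambda>1/2$ and $\varepsilon L^2=K^2/25$. Put
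$$Z=P+\lfloor\varepsilon P/2\rfloor,\quad z_0=ZK,\quad r_0=Z(K-J),$$
$$w=p_0+z_0,\quad M=p_0+q_0-r_0,\quad p_1=w+M-2p_0.$$
We have $(p_1-M)/p_0=\varepsilon/2+o(1)$ and $(p_1-p_0)/p_0=3/(2F)+o(1)$. Therefore
$$p_1-M=z_0-p_0\ge\varepsilon p_0/3,\qquad p_1-p_0\le0.8\,\varepsilon p_0,\qquad M-p_0\ge\varepsilon p_0/5.\tag{2}$$

The cubic $(w-p)(p^2-Mp+p_0q_0)-z_0r_0p$ vanishes at $p_0$. So does its derivative, whose value there is $z_0(p_0-q_0)-p_0r_0$. Its roots sum to $w+M$, so it equals $(p-p_0)^2(p_1-p)$.

Write
$$s=p-p_0,\qquad R=(w-p)(p+q-M),\qquad R_0=z_0r_0-aJKz_0/p_0.$$
The factorization of the cubic gives, for all $p,q$,
$$p(R-R_0)=s^2(p_1-p)+(w-p)(pq-n)+aJKws/p_0.\tag{3}$$

The tiling instance has width $w$ and
$$n_2=M-2n_4-n_5,\quad n_3=\lfloor R_0+\varepsilon L^2\rfloor,\quad n_6=n-\eta,\quad h=w+\sum_{i\ge2}n_i.$$
All other tiles have type I.

**Yes implies tileable.** Take $p,q$ from Lemma 3. By (2) and (3), $R-R_0\le0.8\,\varepsilon L^2+o(T^2)$, so $R\le n_3$. The number $r=p+q-M$ satisfies $0<r<q$, and $d=pq-n_6$ satisfies $2\le d\le p-2$.

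Make the first $r$ rows 1-rows. Give rows $r+1,\dots,q$ the word $1^p*0\cdots0$, and columns $1,\dots,p$ the word $1^q*0\cdots0$. All other letters are 0. This uses $M$ switches, $R$ III's and $pq$ VI's.

Put $j=p-d+1$ and move some switches as follows.

| $(n_4,n_5)$ | Row $q$ switches in column | Columns that switch in row $q$ |
|---|---|---|
| $(1,0)$ | $j$ | $j,\dots,p$ |
| $(0,1)$ | $j$ | $j+1,\dots,p$ |
| $(1,1)$ | $j+1$ | $j,\dots,p$ |

This removes $d$ VI's, creates the required IV and V, and leaves the III's unchanged. Finally, move the switch of column 1 down by $n_3-R$ cells. All multiplicities are now correct.

**Tileable implies yes.** Some row consists of I's, so there is no 1-column. Let $p$ columns and $q$ rows contain a nonzero letter, and let $r$ be the number of 1-rows.

Counting switches gives $p\le M$ and $p+q-r\le M$. Also $pq\ge n_6=n-\eta$. Every 1-row meets every 0-column in a III, so $n_3\ge(w-p)r\ge R$.

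Now (2), (3) and $|s|\le p_0$ give $\varepsilon s^2=O(T^2)$, so $s=O(T)$. Applying (3) again,
$$\frac{\varepsilon s^2}3+\frac{w-p}p(pq-n)\le\varepsilon L^2+o(T^2),\qquad 1\le\frac{w-p}p\le2.$$
Hence $|s|\le2L$ and $-\eta\le pq-n\le K^2/25+o(T^2)$. As $JK/2>K^2/4$, Lemma 3 shows that the answer is yes.

### 3.3 The classes ⟨I,II,VI⟩ and ⟨I,II,III,VI⟩

Fix $n_3\in\{0,1\}$. Take $F=10c$, so that $(\lambda-1)L=(K-1)/5$. Put
$$\sigma=\lfloor K/4\rfloor,\quad B=p_0+q_0+\sigma,\quad A=n+\eta,\quad\omega=p_0+L+1.$$
The instance has
$$w=h=10B^2,\qquad n_2=w+B,\qquad n_6=(w-\omega-1)w+A.$$
All other tiles have type I.

**Yes implies tileable.** Fill the bottom $w-\omega-1$ rows with VI's and the next row with II's. Take $p,q$ from Lemma 3. Put a block of VI's of height $p\le\omega-1$ and width $q$ in the top-left corner. Its frame takes $p+q\le p_0+q_0+K/5$ II's.

Write $A-pq\in[0,2\eta]$ as a sum of four squares. Place these squares of VI's apart from each other along the top side. Their frames take $o(K)$ II's. Put the unused II's in the top row, with their 1-sides on the boundary. If $n_3=1$, move one of them down a cell and put a III above it.

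**Tileable implies yes.** There is no IV or V. So if three cells of a $2\times2$ block are VI, the fourth is too. The connected components of VI's are therefore rectangles. Their sides in the interior of the board have total length at most $n_2+2n_3\le w+B+2$.

A rectangle that does not join opposite sides of the board contributes at least its semiperimeter to this total. Since $n_6>(w+B+2)^2/4$, some rectangle does join opposite sides. It must be unique and lie along a side of the board, and we may assume that it consists of full rows.

The other rectangles have total semiperimeter at most $B+2$. Their total area is less than $w$ and congruent to $A$ modulo $w$, so it equals $A$. Thus there are exactly $w-\omega-1$ full rows, and every other rectangle has height at most $\omega$.

Among these other rectangles, let one of largest semiperimeter have height $p=p_0+s$ and width $q$. Let $\tau$ be the total semiperimeter of the rest. Then
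$$s\le L+1,\qquad0\le A-pq\le\tau^2/4.$$
From $A\le(p+q)(B+2)/4$ we get $p+q\ge1.9p_0$, so $\tau\le p_0$.

With $\gamma=\sigma+2-\tau$ we have $q\le q_0-s+\gamma$. Hence
$$pq\le p_0q_0+p_0\big((\lambda-1)s+\gamma\big)+\gamma^2/4.$$
Now use $A=p_0q_0+O(T^2)$, $\;\gamma^2\le\tau^2+(\sigma+2)^2$ and $\tau^2\le\tau p_0$. Dividing by $p_0$ gives
$$\tau/2-(\lambda-1)s\le\sigma+3.$$
It follows that $\tau<K$ and $|s|\le2L$. So $|pq-n|\le\eta+K^2/4<JK/2$, and the answer is yes by Lemma 3.

This proves Theorem 1(a).

### 3.4 The randomized reductions

We keep $a,b,c$ and redefine all other parameters.

**Lemma 4.** In randomized polynomial time one can compute integers $n,S,\sigma$ with $\sigma\ge3$, $S\ge10^6\sigma^2$ and $S^2-2S\le n\le S^2$, such that:

- if yes, there are always integers $p,q\ge S/2$ with $|p+q-2S|\le\sigma$ and $|pq-n|\le\sigma^2$;
- if no, then with probability at least $1-1/c$ there are no positive integers $p,q$ with $p+q\le2S+100\sigma$ and $|pq-n|\le10^4\sigma^2$.

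We will use that, by the inequality of arithmetic and geometric means, $pq\ge n-10^4\sigma^2$ implies $p+q\ge2S-3$.

*Proof.* Let $\sigma=\lceil c^2/b\rceil+2\le4c^2/b$ and $R=10^6c^4$. Let $T$ be the least power of two that is at least $R^4$. Choose an integer $K\in[T,2T)$ uniformly at random, and put $S=bK^2$ and $n=S^2-aK^2$.

If yes, take $x$ from Lemma 2. Then $y=(x^2-a)/b$ is even and $|y|\le\sigma$. The numbers $p,q=S+y/2\pm Kx$ satisfy $pq=n+y^2/4$.

Suppose that the answer is no but $p,q$ exist. Put $y=p+q-2S\in[-3,100\sigma]$ and $\nu=by+a\le402c^2$. The identity
$$4(pq-n)=4K^2\nu-(p-q)^2+y^2$$
gives $|4K^2\nu-(p-q)^2|\le R$. So $\nu\ge0$, and $\nu$ is not a square by Lemma 2. Hence $\|2K\sqrt\nu\|\le R/(2T)$, where $\|\cdot\|$ is the distance to the nearest integer.

For a positive nonsquare $\nu$ and $j\ge1$, we have $\|j\sqrt\nu\|\ge1/(3j\sqrt\nu)$, since $j^2\nu$ differs from every square by at least 1. Two values of $K$ that fail for the same $\nu\le R$ therefore differ by at least $T/(6R^{3/2})$. So at most $7R^{5/2}\le T/c$ values of $K$ fail in total. ∎

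**Problem 1.** Ask whether area $A=n+\sigma^2$ can be achieved at cost at most $B=2S+20\sigma$. If yes, the $p\times q$ rectangle and four squares of total area at most $2\sigma^2$ suffice.

Conversely, a rectangle of largest semiperimeter in a solution has $p+q\ge4A/B\ge2S-22\sigma$. The others have total semiperimeter at most $42\sigma$, and so total area at most $441\sigma^2$. Lemma 4 applies.

**The class ⟨I,IV,V,VI⟩, dual to ⟨I,II,IV,VI⟩.** Take
$$w=h=S^2,\quad M=2S+20\sigma,\quad n_4=1,\quad n_5=M-2,\quad n_4+n_5+n_6=n-\sigma^2.$$

If yes, give the first $q$ rows the word $1^{p-1}*0\cdots0$ and the first $p$ columns the word $1^{q-1}*0\cdots0$. All other letters are 0. Among the VI's, make at most four well-separated square holes of I's, of total area $pq-n+\sigma^2\le2\sigma^2$.

A hole of side $x$ adds $4x$ switches, so the total is between $2S-\sigma$ and $2S+13\sigma$. Reach exactly $M$ switches by recoloring top boundary edges of VI's with 0.

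Conversely, take a tiling and choose a row and a column consisting of I's. From any other type of cell, walk across 1-edges, always stepping toward one of these two lines. The walk cannot enter them, so it stops at a cell whose two sides facing them are 0. Types III, V and VI have no two adjacent 0-sides, so this cell is the IV.

After reflecting, all cells other than I's therefore lie in a $p\times q$ box in the top-left corner, with the IV at its bottom-right corner. Proceeding from the IV, the rest of the last row and last column of the box is forced to consist of V's.

This frame accounts for $p+q$ switches. An I inside the box forces a further switch in its row and in its column. With $\tau=M-p-q\ge0$, we get
$$0\le pq-(n-\sigma^2)\le\tau^2/4.$$
Then $p+q\ge2S-3$, so $\tau\le21\sigma$, and Lemma 4 applies.

**The class ⟨I,II,V,VI⟩.** In the preceding instance, replace the IV and one I by a V and a II. If yes, recolor the right side of the IV in our tiling with 1.

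Conversely, take a tiling and recolor the 1-side of the II with 0. The walk argument shows that the result contains a IV. So the II had a neighbor V across that side, which has become a IV. We now have a tiling of the preceding instance.

This proves Theorem 1(b).

## 4. The class ⟨I,II,IV,V,VI⟩

Write $u=n_2$, $k=n_4$, $v=n_5$, and assume $w\le h$.

**Theorem 5.** An instance of this class is tileable if and only if $u+k+v\ge w$ or
$$k+\min(n_1+u,\;n_6+v)\le\lfloor M^2/4\rfloor-\binom k2.\tag{4}$$

*Proof.* **The case $u+k+v\ge w$.** Choose $u'\le u$, $\;1\le k'\le k$ and $v'\le v$ with sum $w$. If $k'$ is odd, assign letters to the cells in reading order:

- column letters $1^{v-v'+n_6}\ *^{w}\ 0^{n_1+u-u'}\ *^{k-k'}$;
- row letters $*^{v-v'}\ 1^{n_6+v'}\ *^{k'}\ 0^{u'+n_1}\ *^{u-u'+k-k'}$.

All words are valid and the multiplicities are correct.

If $k'$ is even, replace the middle block $*^{k'}$ by $*^{k'-1}$. Exactly one cell of the block $*^w$ lies in the last column. Insert the remaining row letter $*$ at that position. A switch at the end of a row is always valid.

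From now on let $u+k+v<w$.

**Necessity of (4).** Some row and some column contain only I's and VI's. These types cannot be adjacent, so by duality we may assume that both lines consist of I's.

Take a cell of type IV, V or VI. Starting at the cell itself, find the first row switch toward the chosen column and the first column switch toward the chosen row. This pair of switches determines the cell, and there are at most $\lfloor M^2/4\rfloor$ pairs.

For two distinct IV cells $X,Y$, the pairs $(X,Y)$ and $(Y,X)$ cannot both occur. Otherwise each would lie weakly between the other and the chosen lines in both coordinates, forcing $X=Y$. Hence $k+v+n_6\le\lfloor M^2/4\rfloor-\binom k2$.

**Sufficiency of (4).** By duality, assume this last inequality. Let $D$ be a Young diagram in the top-left corner. Give each row and column meeting $D$ a word $1\cdots1*0\cdots0$. Its switch lies either in its last cell in $D$ (a *short* line) or in the next cell (a *long* line). All other letters are 0.

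Suppose that no cell outside $D$ receives two switches. Then each long line produces one II. The diagram consists of IV's, V's and VI's, and its IV's are the corners whose two lines are both short.

*Suppose $k\ge2$.* Choose $2\le k'\le k$ and $0\le u'\le u$, and write $s=u'+v=i+j$ with $i,j\ge0$. Start with columns of heights $k',\dots,1$. Insert $i$ more columns with heights in $[1,k']$, then add $j$ full rows on top.

This diagram has $k'$ corners, and $s$ of its lines do not end at a corner. Make $u'$ of those lines long. Long rows have full length, so no conflict arises. We obtain $k'$ IV's, $u'$ II's and $v$ V's. The number of VI's can be any integer in
$$\binom{k'}2-v+j(k'+i)+[i,\,ik'].$$
The start of the interval for $(i-1,j+1)$ minus the end of this one is $-j-(i-1)(k'-2)\le0$. So these intervals cover
$$\Big[\binom{k'}2+u',\ \binom{k'}2+k's+\lfloor s^2/4\rfloor-v\Big].$$

If $n_6\ge\binom k2+u$, take $k'=k$ and $u'=u$. The upper end is then exactly the assumed bound on $n_6$. If $\binom k2\le n_6<\binom k2+u$, take $k'=k$ and $u'=n_6-\binom k2$. Otherwise take $u'=0$, and choose $k'$ with $\binom{k'}2\le n_6<\binom{k'+1}2$.

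*Suppose $k=1$.* Put $N=n_6+v+1$ and $M'=\min(M,N+1)$. Then $M'\ge v+3$ and $M'-1\le N\le\lfloor M'^2/4\rfloor$. Take the least $q\ge1$ with $q(M'-q)\ge N$, and put $p=M'-q$. The first $N$ cells of a $p\times q$ box, in reading order, form a diagram with $p$ columns and $q$ rows.

Make $M'-2-v\in[1,u]$ lines long, as follows. Both lines through the upper corner are short. If there is a second corner, its row is short and its column is long. The other choices are arbitrary. No conflict arises, and we obtain one IV, $v$ V's and $n_6$ VI's.

In both cases, each dimension of $D$ is at most the number of II's, IV's and V's used. So the construction fits, and if tiles remain, the bottom row is untouched. Put the remaining IV's and then the remaining II's at the start of that row, all with column letter $*$. ∎

## 5. The class ⟨I,III,IV,VI⟩

Write $k=n_4$. Every switch now lies in a IV.

### 5.1 Every instance with $k\ge\min(w,h)$ is tileable

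Assume $k\ge w$. Let $x,y,z$ be the residues of $n_6,n_1,n_3$ modulo $w$. If $k>w$, place the tiles in the reading order
$$\mathrm{III}^{n_3-z}\ \mathrm{VI}^{n_6}\ \mathrm{IV}^w\ \mathrm I^{n_1}\ \mathrm{IV}\ \mathrm{III}^z\ \mathrm{IV}^{k-w-1}.$$
The first group of III's has row letter 0 and the second has row letter 1. The rows are valid because none contains both a VI and a I. The columns are valid because $z<w$.

If $k=w$, then $x+y+z\in\{0,w,2w\}$. We tile one, two or three rows, respectively, with $x$ VI's, $y$ I's, $z$ III's and one IV per column. The top boundary will be all 1 and the bottom boundary all 0, so the remaining tiles can be added as full rows.

The one-row case is trivial. Otherwise we list the row number of the IV in each column. Brackets give the colors, from top to bottom, on one vertical grid line. These data determine the tiling. Write $\bar x=w-x$, and similarly $\bar y,\bar z$.

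| $x+y+z$ | Case | Tiling |
|---|---|---|
| $w$ | $x$ odd | $1^z\,[11]\,2^x\,1^y$ |
| $w$ | $y$ odd | $2^x\,1^y\,[00]\,2^z$ |
| $w$ | $x,y$ even, $x>0$ | $1^z\,[11]\,2^{x-1}\,1^y\,2$ |
| $w$ | $x=0$ | $2^z\,[00]\,1^y$ |
| $2w$ | $\bar z$ odd | $1^{\bar x}\,[110]\,2^{\bar z}\,3^{\bar y}$ |
| $2w$ | $\bar y$ even | $1^{\bar x}\,[110]\,2\ 3^{\bar y}\,2^{\bar z-1}$ |
| $2w$ | $\bar x$ even | $2^{\bar z-1}\,1^{\bar x}\,[110]\,2\ 3^{\bar y}$ |
| $2w$ | $\bar x,\bar y$ odd, $\bar z$ even | $[001]\,3\ 1\ 3^{\bar y-1}\,2^{\bar z-1}\,1^{\bar x-1}\,3$ |

From now on $k<\min(w,h)$.

### 5.2 Cores

Take a walk of $j$ steps $\pm1$ on the nonnegative integers, starting at 0, with maximum $j-\delta$. The *level* of a step is its smaller endpoint.

The walk defines a tiling with $j$ rows and $j-\delta$ columns, called a *core*. The 1-edges of each horizontal grid line form a prefix, whose length follows the walk. A step of level $\ell$ gives the row $\mathrm{VI}^\ell\,\mathrm{IV}\,\mathrm I\cdots\mathrm I$.

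The following cores have $\binom j2-t$ VI's. They exist when $t\le j-2$, and also when $t\le1$ and $t<j$.

| $t$ | Construction (unmentioned steps go up) | $\delta$ |
|---|---|---|
| 0 | all steps up | 0 |
| 1 | last step down | 1 |
| odd $t\ge3$ | step $j-(t-1)/2$ down | 2 |
| even $t\ge4$ | as for $t-1$, with the last step also down | 2 if $t=4$, else 3 |
| 2 | as for $t=1$, with the last row replaced by $\mathrm{VI}^{j-3}\,\mathrm{IV}\,\mathrm{III}$ | 1 |

Only the last core contains a III. In each core, every row word is $1\cdots1*0\cdots0$, and every count $0,\dots,j-\delta$ occurs. Each column contains between 1 and $\delta+1$ IV's. If $t\le j-2$, then the first column contains just one IV, $2\delta\le j$, and $2t\le j\delta$.

### 5.3 Every instance with $\min(n_1,n_6)\le\binom k2$ is tileable

Assume $n_6\le n_1$ and $w\le h$. Take the least $j$ with $\binom j2\ge n_6$, and the core with $t=\binom j2-n_6\le j-2$. It has at most $j(j-\delta-1)-n_6=n_6+2t-j\delta\le n_6$ I's.

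Extend it to width $w$ and height $h'>j$ by inserting $c=w-j+\delta$ 0-columns and $r$ 0-rows, and adding $h'-j-r$ 1-rows on top. This creates no VI.

The inserted 0-lines cross in $cr$ I's. Within the core, a 0-row can add any number of I's from 0 to $j-\delta$. The possible numbers for a 0-column include $0$, $1$ and $j$, and consecutive ones differ by at most $\delta+1\le j-\delta+1$.

So for $r=0$ we can add any number of I's in $[0,c]$. For $r\ge1$ we can add any number in $[cr,\,cr+cj+r(j-\delta)]$. These intervals leave no gaps, and at the top of the last one there is no III outside the core. Thus any numbers of I's and III's with the right total are attainable, provided that there are at least $n_6$ I's and at least one III.

If $j=k$, take $h'=h$. Otherwise take $h'=h-1$, and add a top row consisting of $\kappa=k-j$ IV's followed by $w-\kappa$ equal tiles. Use I's for these if $n_1-(w-\kappa)\ge n_6$, and III's otherwise. In the latter case a III is left over, since otherwise
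$$wh\le2n_6+2(w-\kappa)+k<j^2+2w\le(w-2)^2+2w\le w^2.$$

### 5.4 The remaining instances

Now $n_1,n_6>\binom k2$. Put $W=w-k$ and $H=h-k$. Let $\Gamma$ be the set of integer points in $[0,W]\times[0,H]$. Write $a'=W-a$ and $b'=H-b$, and define
$$f(a,b)=\binom k2+ab+k(a+b)-n_6,$$
$$g(a,b)=\binom k2+a'b'+k(a'+b')-n_1,$$
$$e=f+g=n_3-ab'-a'b,\qquad d=-g.$$
On $\Gamma$, the function $f$ increases and $g$ decreases in each coordinate. Also $f(0,0)<0$ and $g(W,H)<0$.

Transposition exchanges the coordinates. Duality exchanges $(a,b)$ with $(a',b')$ and $f$ with $g$. These operations give four *versions* of the instance.

A point of $\Gamma$ is *good* if $f,g\ge0$. It is *critical* if $a\ge1$, $\;g(a,b)<0$ and $f(a-1,b)<0\le f(a,b)$. At a critical point,
$$e+d=f\le b+k-1.\tag{5}$$

**Theorem 6.** The instance is tileable if and only if it has a good point, or some version has a critical point satisfying one of the following:

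- **(i)** $d=1$ and $e\ge b$;
- **(ii)** $b\le b'$ and $e\ge2b+1$;
- **(iii)** $b\le b'$ and $e=2b$, and in addition $d$ is odd, or $d=4$, or ($d=2$ and $a=b$), or ($d\ne2$ and $b=0$).

#### Sufficiency

If there is a good point, choose one maximizing $b-a$. Then $n_6\ge\binom k2+ab$, since otherwise $(a-1,b)$ would be good. Likewise $n_1\ge\binom k2+a'b'$, since otherwise $(a,b+1)$ would be good.

Into the core with $j=k$ and $t=0$, insert $a$ 1-columns, $b$ 1-rows, $a'$ 0-columns and $b'$ 0-rows. Within the core, each 1-line can add any number of VI's in $[0,k]$, and each 0-line any number of I's in $[0,k]$. So we can reach exactly $n_6$ and $n_1$.

Now let $(a,b)$ be critical. Take a core with $j=k$ and $t\ne2$. Attach $a$ 1-columns on the left and $a'+\delta$ 0-columns on the right. Insert $b$ 1-rows at a line of maximum count and $b'$ 0-rows on top.

The result has $n_6+f-t-\delta b$ VI's and $n_1+t-d$ I's. Moving the inserted rows to other lines lowers these two numbers independently. So it suffices to have
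$$0\le f-t-\delta b\le b(k-\delta),\qquad0\le t-d\le b'(k-\delta).\tag{6}$$

*Suppose $b\ge1$.* If $d=1$, then (i) holds, and $t=1$ satisfies (6). If $d\ge2$, then $e\ge2b$, and (5) gives $d+e-2b\le k-2$. Take $t=d$ if $d$ is odd or $d=4$. Otherwise take $t=d+1$ if $e>2b$. These choices have $\delta=2$ and satisfy (6).

This leaves $d=2$, $\;a=b$, $\;e=2b$, where $k\ge4$. Take the core with $j=k-2$ and $t=0$. Attach $a+1$ 1-columns on the left, $a'+1$ 0-columns on the right, $b+1$ 1-rows below and $b'+1$ 0-rows above.

In the leftmost column, turn the III's into I's and the topmost VI into a IV, recoloring its boundary side with 0. Do the same in the bottom row with its rightmost VI. We get $k$ IV's, $\;ab'+a'b+a+b=n_3$ III's, and $n_6+f-a-b-2=n_6$ VI's.

*Suppose $b=0$,* so that $1\le f\le k-1$. If $f=k-1$, then $f(a-1,0)=-1$ and $e(a-1,0)\ge H$. The dual version then satisfies (i) at height $H\ge1$, a case already treated.

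If $f\le k-2$ and $f\ne2$, then $t=f$ satisfies (6), because $t-d\le k-3$. If $f=2\le k-2$, the hypotheses force $d=e=1$. The construction preceding (6), applied to the core with $t=2$, then has exactly the required multiplicities.

#### Necessity

Take a tiling. Assume that there is no good point and that (ii) fails in every version. We derive (i) or (iii).

A point with $e\ge0$ is either *low* ($f<0$) or *high* ($g<0$), and not both. A *crossing* is a unit edge of $\Gamma$ joining a low point to a high point. Put $\mu=\min(b,b')$ for a horizontal crossing and $\mu=\min(a,a')$ for a vertical one. Since $e(a-1,b)-e(a,b)=b'-b$, the failure of (ii) says:
$$\text{every crossing has an endpoint with }e\le2\mu.\tag{7}$$

If the IV's lie in distinct columns, first transpose the tiling. Let $a_1$ and $w-a_0$ be the minimum and maximum counts of horizontal grid lines. Let there be $b_0$ 0-rows and $b_1$ 1-rows. Counting III's in constant rows gives
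$$n_3\ge a_1b_0+a_0b_1.\tag{8}$$
Across a row, the count changes by at most the number of IV's in that row. So $\delta:=a_0+a_1-W\ge0$. There are at most $k$ active rows, so $b_0+b_1\ge H$.

A 1-row has at most $a_1+k$ VI's. Fix a line of minimum count. The number of VI's in an active row is at most $a_1$ plus the number of IV's between the row and that line. These added terms count each pair of IV's at most once, so they sum to at most $\binom k2$. This and the dual argument give
$$f(a_1,b_1)\ge0,\qquad g(W-a_0,H-b_0)\ge0.\tag{9}$$

Consider the nonempty box
$$\mathcal B=\Gamma\cap\big([W-a_0,a_1]\times[H-b_0,b_1]\big).$$
By (8), $e\ge0$ on $\mathcal B$.

The least corner of $\mathcal B$ is low. This follows from (9) unless $b_0>H$ or $a_0>W$. Suppose $b_0>H$ and the corner $(a,0)$ is high. Then $a\ge1$, and (8) gives $e\ge1$ on the segment from $(0,0)$ to $(a,0)$. That segment contains a crossing, contradicting (7). The case $a_0>W$ is the same.

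Dually, the greatest corner is high. Thus $\mathcal B$ contains a crossing.

**Case 1: the IV's lie in distinct rows.** Then $\mathcal B$ is a horizontal segment at height $b=b_1$, and $b'=b_0$. By duality assume $b\le b'$. Let $(a,b)$ be the high end of the crossing, which is critical. Put $i=a_1-a\in[0,\delta-1]$.

Across the active rows, the counts form a walk of $k$ steps $\pm1$ with range $k-\delta$. Write the sum of its levels, measured from $a_1$, as $\binom k2-t$. Counting VI's and I's row by row gives $f(a_1,b)\ge\delta b+t$ and $g(a_1,b)\ge-t$. At $(a,b)$ this becomes
$$f\ge(\delta-i)b+t-ik,\qquad g\ge ib'-t+ik.\tag{10}$$
In particular $e\ge\delta b$. By (7), $e\le2b$.

*Suppose $\delta=1$.* Then $i=0$. The walk is monotone apart from one extra step at an end, so $t\in\{1,k-1\}$. If $t=1$, then (i) holds. If $t=k-1$, then $f(a-1,b)=-1$ and $e(a-1,b)\ge b'$, so (i) holds in the dual version.

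*Suppose $\delta\ge2$.* Then $e=2b=\delta b$, both inequalities in (10) are equalities, and $i(b'-b)=0$. If $i>0$, then $b=b'>0$, $\;\delta=2$ and $i=1$. Dualizing replaces $i$ by $\delta-1-i=0$. So we may assume $i=0$, which gives $d=t$.

The walk uses every level $0,\dots,k-\delta-1$ and has $\delta$ extra steps. Hence $t\ge\binom{\delta+1}2\ge3$. If $b=0$, this gives (iii).

If $b\ge1$, then $\delta=2$ and $t=2k-3-\ell_1-\ell_2$, where $\ell_1,\ell_2$ are the levels of the two extra steps. These steps either traverse one edge back and forth, or are attached to the ends of a monotone walk. So either $\ell_1=\ell_2$, or $\{\ell_1,\ell_2\}$ is one of $\{0,1\}$, $\{0,k-3\}$, $\{k-4,k-3\}$.

Thus $t$ is odd or belongs to $\{2k-4,\,k,\,4\}$. As $3\le t\le k-2$ by (5), condition (iii) holds.

**Case 2: two IV's share a row, and two share a column.** Then $b_0+b_1>H$. The range of the counts is at most the number of active columns, so also $a_0+a_1>W$.

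If $b_1=0$, then $\mathcal B$ lies in the line $b=0$. Since $b_0>H$, (8) gives $e\ge1$ at both ends of the crossing, contradicting (7). In the same way $a_0,a_1,b_0>0$.

So $\mathcal B$ has positive width and height. It contains a unit square that has a crossing as a side. The greatest corner $(a,b)$ of this square is high. We have
$$a_1\ge a,\quad a_0\ge a'+1,\quad b_1\ge b,\quad b_0\ge b'+1.\tag{11}$$
By (8),
$$e(a,b)\ge a+b,\qquad e(a-1,b)\ge a+b',\qquad e(a,b-1)\ge a'+b.$$

If $(a-1,b)$ is high, then $f(a-1,b)>a$. So $f(a,b-1)=f(a-1,b)+b-a>0$, and $(a,b-1)$ is high too. The converse is symmetric. By duality we may therefore assume that both points are low.

Applying (7) to the two crossings at $(a,b)$ gives $a\le\min(b,b')$ and $b\le\min(a,a')$. Hence $a=b\le b'$ and $e(a,b)=2b$. It remains to show that $d$ is 2 or odd.

Equality now holds in (8) and (11). So there are exactly $k-1$ active rows, and the counts have range $k-1$. Hence there are exactly $k-1$ active columns, $a$ 1-columns and $a'+1$ 0-columns. The intersections of constant lines account for all the III's.

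Fix a 1-column and a 0-column. Every active row has letter 1 in the first and letter 0 in the second, so it has exactly one IV between them. The one remaining IV, call it $X$, lies outside this strip. Thus $X$ is alone in its column and shares its row.

Similarly, fix a 1-row and a 0-row. Exactly one IV, call it $Y$, lies outside their strip. It is alone in its row and shares its column. In particular $X\ne Y$.

Consider the array formed by the active rows and active columns. Delete the column of $X$ and the row of $Y$. The remaining $k-2$ IV's lie in distinct rows and columns. All remaining rows switch in the same direction, and so do all remaining columns. As there is no III, the other two corners of the rectangle spanned by two IV's are one VI and one I. This accounts for $\binom{k-2}2$ VI's.

The $k-2$ other cells of the array in the column of $X$ have the same row letter, so they are all VI or all I. The same holds for the row of $Y$, and these two sets share one cell. So the array contains $\binom{k-2}2+2k-5$ or $\binom{k-2}2$ VI's.

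Outside the array there are $ab+(k-1)(a+b)$ VI's. Substituting into $d=f-e$ gives $d=2$ or $d=2k-3$. So (iii) holds, and Theorem 6 is proved. ∎

### 5.5 The algorithm

We use the theorem of Khachiyan and Porkolab [4]. Given a convex subset of $\mathbb R^2$ defined by integer polynomial inequalities of bounded degree, one can decide in polynomial time whether it contains an integer point. The parities of the coordinates can be prescribed by substitution.

Perform the following tests on $\Gamma$ in order, each for all four versions. Accept as soon as one succeeds, and reject if none does.

1. Search for a good point.

2. For $b=0$, and for $b=H/2$ if this is an integer, compute the critical point at that height, if there is one. Test (i)–(iii) there.

3. Search for a point with $a\ge1$, $f\ge b+1$ and $g\ge-1$. As there is no good point and $g(a-1,b)>g(a,b)$, these are exactly the critical points satisfying (i).

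4. Search for a point with $b<b'$, $f\ge0$ and $e\ge2b+1$. Given one, decrease $a$ as long as $f\ge0$ is preserved, which increases $e$. We reach either a critical point satisfying (ii), or $a=0$. In the latter case, decreasing $b$ gives (ii) in the transposed version.

5. Since test 4 failed, every point with $a\ge1$, $\;0<b<b'$, $\;f\ge0$ and $e\ge2b$ is critical and has $e=2b$. So the remaining cases of (iii) amount to three searches with $a\ge1$ and $0<b<b'$:
   - $f\ge2b+4$ and $g\ge-4$;
   - $a=b$, $\;f\ge2b+2$ and $g\ge-2$;
   - $f\ge0$, $\;e\ge2b$ and $g$ odd.

The parity of $g$ depends only on the parities of $a$ and $b$. Each inequality on $f$ or $g$ is a lower bound on $(a+k-j)(b+k)$, with $j\in\{0,1,2\}$, or on $(a'+k)(b'+k)$. The factors are nonnegative in the search region, so these constraints are convex.

For $b<H/2$ and $\epsilon\in\{0,1\}$, the inequality $e\ge2b+\epsilon$ is equivalent to
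$$a\le\frac{W+2}2-\frac{\gamma}{H-2b},\qquad\text{where }\gamma=\frac{(W+2)H}2-n_3+\epsilon.$$
If $\gamma\ge0$, this constraint is convex too.

If $\gamma<0$, both this constraint and $f\ge0$ remain true when $b$ increases. We then need only test the largest $b<H/2$ of each parity. For fixed $b$, the constraints are linear in $a$.

All tests therefore take polynomial time. Together with Sections 5.1 and 5.3 and Theorem 5, this proves Theorem 1(c). ∎

## References

[1] O. Aichholzer, R. Ganian, P. Keldenich, M. Löffler, G. Meijer, I. de Vlas, A. Weinberger and C. Wenk. Perfect Rectangular Tilings with Two Colors. ISAAC 2026; arXiv:2609.26022.

[2] K. Manders and L. Adleman. NP-complete decision problems for binary quadratics. *Journal of Computer and System Sciences* 16 (1978), 168–184.

[3] R. Hildebrand and A. Göß. Complexity of Integer Programming in Reverse Convex Sets via Boundary Hyperplane Cover. arXiv:2409.05308.

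[4] L. Khachiyan and L. Porkolab. Integer optimization on convex semialgebraic sets. *Discrete & Computational Geometry* 23 (2000), 207–224.
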